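\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),topsep=0pt,itemsep=0pt}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\llb}{[\![}
\newcommand{\rrb}{]\!]}
\newcommand{\perfd}{\mathrm{perfd}}
\DeclareMathOperator{\ppt}{ppt}
\DeclareMathOperator{\fpt}{fpt}
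\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Perfectoid signatures of cusps]{Perfectoid signatures of cusp-like singularities\\ in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The plus-pure threshold of a hypersurface is the first zero of its perfectoid signature function. We compute this entire function for $p^a+x^b\in\Z_p\llb x\rrb$, for all $p,a,b$, and also over ramified bases. The theorem of Cai, Pande, Quinlan-Gallego, Schwede and Tucker comparing plus-pure and $F$-pure thresholds becomes the endpoint case of a comparison at every exponent. We also extend their criterion to arbitrary hypersurfaces, and obtain exact perfectoid Hilbert--Kunz multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Let $R_0$ be a power series ring over a perfect field of characteristic $p>0$, and let $f_0\neq0$ be a nonunit. The $F$-pure threshold $\fpt(R_0,f_0)$ of \cite{TW} records when the pair $(R_0,f_0^t)$ stops being $F$-regular. It is the first zero of a much finer invariant, the $F$-signature function $t\mapsto s(R_0,f_0^t)$, which measures the proportion of Frobenius splittings that survive at the exponent $t$ \cite{BST}. For $f_0=y^a+x^b$ this function is determined by Han's theorem on syzygy gaps \cite{Han,Mon}.

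Both invariants have counterparts for a complete regular local ring $(R,\fm)$ of mixed characteristic. If $R^+$ is its absolute integral closure, the \emph{plus-pure threshold} of $f$ is
\[
\ppt(R,f)=\sup\{t\in\Q_{>0}\mid f^t\notin\fm R^+\},
\]
see \cite[Lemma 2.2]{CPQST}. It is the first zero of the \emph{perfectoid signature function} $t\mapsto s(R,f^t)$, which was introduced in \cite{CFMSSTW} following \cite{CLMST}.

We recall what is known for $f=p^a+x^b\in\Z_p\llb x\rrb$. Put $\lambda=\frac1a+\frac1b$ and $\gamma=\fpt(y^a+x^b)$. Cai, Pande, Quinlan-Gallego, Schwede and Tucker \cite{CPQST} showed that $\gamma\le\ppt(f)\le\lambda$, and their main theorem states that
\begin{equation}\label{eq.old}
p^e\gamma\in\Z\quad\text{and}\quad\lambda-\gamma\le\frac1{ap^e}\qquad\Longrightarrow\qquad\ppt(f)=\gamma .
\end{equation}
Benozzo, Jagathese, Pandey, Ram\'irez-Moreno, Schwede and Sridhar \cite{BJPRSS} studied ramified bases and found strict inequalities such as $\ppt(27+x^3)>1/3$ for $p=3$. Yamaguchi \cite{Yam} gave lower bounds for diagonal hypersurfaces and proved that $y^a+x^b\in\Z_p\llb x,y\rrb$ has threshold $\lambda$. These results concern only the point at which $s(R,f^t)$ vanishes. We know of no earlier formula for the function itself.

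Our main result is such a formula, with no hypothesis on $p$, $a$, $b$ or the ramification. Write $\{z\}$ for the fractional part of $z$, write $\|z\|=\dist(z,\Z)$ and $z^+=\max(z,0)$, and set
\[
\mu(A,B,C)=\begin{cases}\min\big(\|A\|,\|B\|,\|C\|,\|A+B+C\|\big)&\text{if }1<\{A\}+\{B\}+\{C\}<2,\\0&\text{otherwise.}\end{cases}
\]
For given $t$, and with $\beta=1/b$ unless another value is specified, put
\begin{equation}\label{eq.theta}
\theta_i(u)=p^{-i}\mu\big(p^iu,\;p^i(\beta-u),\;p^i(t-\beta+u)\big),\qquad\delta_i=2\,\theta_i\Big(\frac{\lambda-t}2\Big).
\end{equation}

\begin{mainthm}[Theorem \ref{thm.main}, Corollaries \ref{cor.compare} and \ref{cor.rational}]
Let $(V,\varpi)$ be a complete DVR of mixed characteristic $(0,p)$ with perfect residue field $k$ and ramification index $r$. For $a,b\ge2$, let $f=\varpi^a+x^b\in R=V\llb x\rrb$ and $f_0=y^a+x^b\in R_0=k\llb y,x\rrb$. Then for every $t\ge0$,
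\[
s(R,f^t)=b\cdot\max_{(1/b-t)^+\le u\le1/b}\Big(au(\lambda-t-u)-r\sum_{i\ge1}p^{-i}\theta_i(u)\Big).
\]
This number is rational when $t$ is. It equals $s(R_0,f_0^t)$ unless $|\frac1a-\frac1b|<t<\lambda$ and some $\delta_i$, $i\geq1$, is positive. In that case, with $e$ the least such index,
\[
s(R,f^t)=s(R_0,f_0^t)\ \text{ if }\ \delta_e\le\frac r{ap^e},\qquad s(R,f^t)>s(R_0,f_0^t)\ \text{ if }\ \delta_e>\frac p{p-1}\cdot\frac r{ap^e}.
\]
\end{mainthm}

At $t=\gamma$ one has $\delta_e=\lambda-\gamma$, so \eqref{eq.old} is the case $r=1$, $t=\gamma$. It also follows that the criterion \eqref{eq.old} is necessary when $\gamma<\lambda$ and $p>b+1$ (Corollary \ref{cor.threshold}). For $p^2+x^3$ and $p^3+x^2$ with $p\ge5$, the two signature functions agree everywhere.

In Section \ref{sec.other} we go beyond these equations. Theorem \ref{thm.general} extends \eqref{eq.old} to arbitrary $f$ in any dimension, with $f_0$ a weighted initial form. Theorem \ref{thm.graded} treats $y^a+x^b\in V\llb x,y\rrb$. Over $\Z_p$, the answer is Han's formula with the term $\delta_e^2$ replaced by $\sum_ip^{-i}\delta_i^2$. Passing to cyclic covers gives exact perfectoid Hilbert--Kunz multiplicities and signatures, such as those of Table \ref{table}.

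\begin{table}[h]
\caption{Some hypersurfaces over $\Z_p$ and their analogues over $\F_p$.}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}\hline
Equation&Primes&Invariant&Over $\Z_p$&Over $\F_p$\\\hline
$p^4+x^4+z^4$&$p\equiv\pm3\bmod8$&Hilbert--Kunz&$3+1/p^2$&$3+1/p^2$\\\hline
$y^4+x^4+z^4$&$p\equiv\pm3\bmod8$&Hilbert--Kunz&$3+p^3/(p^6-1)$&$3+1/p^2$\\\hline
$y^5+x^3+z^2$&$p=2,\ 3,\ 5$&signature&$\frac1{1008},\ \frac{101}{21840},\ \frac{33}{4960}$&$0$\\\hline
\end{tabular}
\end{table}

As in \cite{CPQST}, we start by factoring $f$ using roots of unity. Instead of taking roots of the factors, we replace $f^t$ by the product of a proportion $t$ of them. Heitmann's Brian\c con--Skoda theorem justifies this. The resulting lengths are governed by MacMahon's generating function for plane partitions at a $p$-power root of unity. Over a field, the link between such lengths and plane partitions appears in \cite{LZ,CGJL}.

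\section{Preliminaries}

We keep $V,\varpi,k,r$ as in the Main Theorem, and let $v$ be the valuation of $V^+$ with $v(\varpi)=1$. In this section $(R,\fm)$ is a power series ring $V\llb\underline x\rrb$ in finitely many variables, and $0\ne f\in\fm$. Rational powers of elements of $R^+$ are defined up to units, which will not matter.

\subsection{Perfectoid signature}

Fix a Noether--Cohen normalization of $R$. For a normal domain $S\subseteq R^+$ finite over $R$, of rank $[S:R]$ and with residue field $k_S$, let $S_\perfd$ be the associated perfectoid algebra of \cite{CLMST}. Let $\ell_\infty$ be Faltings' normalized length relative to the fixed normalization. It is additive in exact sequences. The elements $z\in S_\perfd$ for which the map $R\to S_\perfd$, $1\mapsto z$, is not pure form an ideal containing $\fm$. Let $N_S$ be the quotient of $S_\perfd$ by this ideal.

\begin{definition}[\cite{CFMSSTW}]
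For $t\in\Q_{\ge0}$ and $S\ni f^t$, put $s(R,f^t)=\ell_\infty(f^tN_S)/[S:R]$.
\end{definition}

We use three known facts.
\begin{enumerate}[label=(\alph*)]
\item The number $s(R,f^t)$ is independent of $S$, and extends to a continuous function of real $t\ge0$ \cite[Section 1.2 and Theorem F]{CFMSSTW}. It is clearly nonincreasing.
\item Regular rings have perfectoid signature $1$ \cite[Theorem A]{CLMST}. By (a) with $t=0$, we get $\ell_\infty(N_S)=[S:R]$.
\item The perfectoid Hilbert--Kunz multiplicity of a parameter ideal $J\subseteq S$ is its Hilbert--Samuel multiplicity \cite{CLMST}. In our normalization, $\ell_\infty(S_\perfd/JS_\perfd)=[k_S:k]\,e(J)$.
\end{enumerate}
For an element $g$ of a regular ring $T\subseteq R^+$ finite over $R$, put
\[
\sigma(g)=\frac{\operatorname{length}\big(g\cdot(T/\fm T)\big)}{\operatorname{length}(T/\fm T)}.
\]

\begin{lemma}\label{lem.sandwich}
If $g\in(\varpi,f^{t'})R^+$ and $f^{t''}\in(\varpi,g)R^+$, then $s(R,f^{t''})\le\sigma(g)\le s(R,f^{t'})$.
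\end{lemma}
\begin{proof}
Choose $S\supseteq T$ in which both containments hold. Then $f^{t''}N_S\subseteq gN_S\subseteq f^{t'}N_S$. Take a composition series of $T/\fm T$ passing through the ideal generated by $g$. It has $[T:R]/[k_T:k]$ steps, and it induces a filtration of $N_S$ whose factors are quotients of $S_\perfd/\fm_TS_\perfd$. By (c), each factor has normalized length at most $[S:T][k_T:k]$. By (b), equality holds for every factor. Hence $\ell_\infty(gN_S)=[S:R]\,\sigma(g)$.
\end{proof}

\subsection{Ideal containments}

Let $\cW$ be the set of real valuations $w$ that are nonnegative on $R^+$ and satisfy $w(\varpi)=1$. Each restricts to $v$ on $V^+$. We need the following case of \cite[Theorem 2.13]{Hei}: if $I$ is a two-generated ideal of a Noetherian domain $S$ and $p\in\sqrt I$, then $\overline{I^M}\subseteq I^{M-1}S^+$ for all $M\ge2$.

\begin{lemma}\label{lem.BS}
Let $F,G\in R^+$, and let $E\ge0$, $0<\kappa<1$ and $c\ge(E+1)/(1-\kappa)$ be rational. Suppose that $w(F)+E\ge\min(w(G),c)$ for all $w\in\cW$. If $E>0$, suppose also that no height one prime contains both $\varpi$ and $G$. Then $F\in(\varpi,G^\kappa)R^+$.
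\end{lemma}
\begin{proof}
Choose an integer $M\geq2$ with $\kappa M\in\Z$. Consider $I=(G^{1/M},\varpi^{c/M})$ in a normal finite extension of $R$ containing all the elements involved. After rescaling, each Rees valuation of $I$ extends to a member of $\cW$. Thus
\[
\varpi^EF\in\overline{I^M}\subseteq I^{M-1}R^+\subseteq(G^\kappa,\varpi^{(1-\kappa)c})R^+\subseteq(G^\kappa,\varpi^{E+1})R^+.
\]
If $E>0$, then $\varpi$ is a nonzerodivisor modulo $G^\kappa$ in every normal finite extension containing $G^\kappa$, so we may cancel $\varpi^E$.
\end{proof}

\begin{definition}
Let $t\in\Q_{>0}$, and let $g_1,g_2,\dots\in R^+$ each lie in a regular finite extension of $R$. We say that $(g_m)$ \emph{approximates} $f^t$ if there are rational numbers $E\ge0$ and $c_m\to\infty$ such that
\[
\big|\min(w(g_m),c_m)-\min(tw(f),c_m)\big|\le E\qquad\text{for all }w\in\cW,
\]
and, in case $E>0$, no height one prime contains both $\varpi$ and $fg_m$.
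\end{definition}

\begin{proposition}\label{prop.limit}
Suppose that $(g_m)$ approximates $f^t$, and let $0<t'<t<t''$ be rational. For $m\gg0$ we have $g_m\in(\varpi,f^{t'})R^+$ and $f^{t''}\in(\varpi,g_m)R^+$. Consequently $s(R,f^t)=\lim_m\sigma(g_m)$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem.BS} to $(F,G,\kappa)=(g_m,f^t,t'/t)$. Then apply it to $(f^{t''},g_m^{t''/t},t/t'')$, with $E$ and $c_m$ multiplied by $t''/t$. The last assertion follows from Lemma \ref{lem.sandwich} and continuity.
\end{proof}

We use two approximating sequences. The first exists for every $f$. Let $R_\infty=\bigcup_nR[\varpi^{1/p^n},\underline x^{1/p^n}]$. This is a union of regular rings, and its $p$-adic completion $\widehat{R_\infty}$ is perfectoid. Each $w\in\cW$ extends by continuity to $\widehat{R_\infty}$. Scholze's approximation lemma, in the form \cite[Lemma 2.3.1]{CS}, gives elements $h_m\in\widehat{R_\infty}$ with compatible $p$-power roots such that
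\begin{equation}\label{eq.CS}
w(f-h_m)\ge r+\min(w(h_m),m)\qquad\text{for all }w\in\cW.
\end{equation}
In particular $\min(w(f),m)=\min(w(h_m),m)$. So if $0<t\in\Z[1/p]$ and $g_m\in R_\infty$ is congruent to $h_m^t$ modulo $\varpi^{\lceil tm\rceil}$, then $(g_m)$ approximates $f^t$ with $E=0$ and $c_m=tm$.

\begin{corollary}\label{cor.zero}
We have $s(R,f^t)>0$ if and only if $t<\ppt(R,f)$.
\end{corollary}
\begin{proof}
If $f^t\in\fm R^+$ then $s(R,f^t)=0$. By continuity, the function vanishes from $\ppt(R,f)$ on. Given a rational $0<t'<\ppt(R,f)$, choose rational $t'<t<t''<\ppt(R,f)$ with $t\in\Z[1/p]$, and take $g_m$ as above with $m\gg0$. As $f^{t''}\notin\fm R^+$, Proposition \ref{prop.limit} gives $g_m\notin\fm R^+$. Hence $s(R,f^{t'})\ge\sigma(g_m)>0$.
\end{proof}

The corresponding statement for BCM-regularity is proved in \cite{CFMSSTW}. Our second sequence is explicit.

\begin{lemma}\label{lem.product}
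Suppose that $\varpi\nmid f$, and let $t\in\Z[1/p]\cap(0,1)$. For each large $m$, put $Q=p^m$ and $N=tQ$, and let $\zeta$ be a primitive $Q$-th root of unity. Suppose that $f=U^Q-Y^Q$, where $U,Y,\zeta$ lie in a regular finite extension of $R$. Then the elements
\[
g_m=\prod_{j=0}^{N-1}(U-\zeta^jY)
\]
approximate $f^t$, with $E=r$ and $c_m=tr(m-1)$.
\end{lemma}
\begin{proof}
The condition on primes holds because $g_m$ divides $f$. Fix $w\in\cW$, and choose $j_0$ so that $\nu_m=w(U-\zeta^{j_0}Y)$ is maximal. If $j-j_0$ has $p$-adic order $i<m$, the ultrametric inequality and maximality show that $w(U-\zeta^jY)$ equals
\[
\nu_i=\min\big(\nu_m,\;w(Y)+v(\zeta^{p^i}-1)\big),\qquad\text{where }v(\zeta^{p^i}-1)=\frac{rp^{i+1-m}}{p-1}.
\]
Thus $0\le\nu_i-\nu_{i-1}\le rp^{i-m}$ for $1\le i<m$, and these increments add up to at most $r$. Let $n_i$ be the number of $j\in[0,N)$ with $j\equiv j_0\bmod p^i$. Then $|n_i-tp^{m-i}|<1$, and
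\[
w(f)=Q\nu_0+\sum_{i=1}^mp^{m-i}(\nu_i-\nu_{i-1}),\qquad w(g_m)=N\nu_0+\sum_{i=1}^mn_i(\nu_i-\nu_{i-1}).
\]
If $\nu_m=\nu_{m-1}$, this gives $|w(g_m)-tw(f)|\le r$. Otherwise $\nu_i-\nu_{i-1}=rp^{i-m}$ for all $1\leq i<m$, and so $tw(f)\ge c_m$ and $w(g_m)\ge c_m-r$.
\end{proof}

\subsection{Hankel determinants}

Let $\cO\subseteq V^+$ be a DVR finite over $V$. Normalize the length $\ell$ of $\cO$-modules by $\ell(\cO/z)=v(z)$. Given $g=\sum c_iU^i\in\cO[U]$ and an integer $B\ge1$, put
\[
H_{n,n'}=(c_{B-1-i-j})_{0\le i<n,\ 0\le j<n'},\qquad D_n=\det H_{n,n},
\]
where $c_i=0$ for $i<0$ and $D_0=1$.

\begin{lemma}\label{lem.hankel}
We have $\ell\big(g\cdot\cO[U]/(\varpi,U^B)\big)=\max_{0\le n\le B}\big(n-v(D_n)\big)$.
\end{lemma}
\begin{proof}
On $M=\cO[U]/(U^B)$, consider the symmetric form sending $(z,z')$ to the coefficient of $U^{B-1}$ in $gzz'$. Its Gram matrix is $H_{B,B}$. Up to the order of the rows, this is also the matrix of multiplication by $g$. Let $d_1\le\dots\le d_B\le\infty$ be the valuations of its elementary divisors. The left side is $\sum(1-d_i)^+$. Since $v(D_n)\ge d_1+\dots+d_n$, it is at least the right side.

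Now let $n$ be the number of $d_i$ less than $1$. By the Smith normal form, the ideal $J=(\varpi M:g)$ has image of codimension $n$ in $k_\cO[U]/(U^B)$. The only ideal of that codimension is $(U^n)$. So $1,U,\dots,U^{n-1}$ can be completed to a basis of $M$ by elements of $J$. In this basis the Gram matrix is congruent to $\operatorname{diag}(H_{n,n},0)$ modulo $\varpi$. Comparing cokernels modulo $\varpi$, we see that the elementary divisors of $H_{n,n}$ have valuations $d_1,\dots,d_n$. Hence $n-v(D_n)=\sum(1-d_i)^+$.
\end{proof}

Let $\Phi_l$ denote the $l$-th cyclotomic polynomial.

\begin{lemma}\label{lem.det}
Let $g=\prod_{j=0}^{N-1}(U-q^j\alpha)$, let $(B-N)^+\le n\le B$, and put $C=N-B+n$.
\begin{enumerate}
\item In $\Z[q,\alpha]$, up to a sign and a power of $q$,
\[
D_n=\alpha^{nC}\prod_{l\ge2}\Phi_l(q)^{\,l\,\mu(n/l,\,(B-n)/l,\,C/l)}.
\]
\item Let $q=\zeta$ be a primitive root of unity of order $Q=p^m$, and let $0\ne\alpha\in\cO$. Write $(N,B,n)=(tQ,\beta Q,uQ)$, assume $t,\beta\le1$, and define $\theta_i$ by \eqref{eq.theta}. If $\theta_0(u)>0$ then $D_n=0$. If $\theta_0(u)=0$, as happens when $t+u\le1$, then
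\[
v(D_n)=nC\,v(\alpha)+Qr\sum_{i\ge1}p^{-i}\theta_i(u).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $c_i=(-\alpha)^{N-i}e_{N-i}$, where $e_j$ is the $j$-th elementary symmetric function of $1,q,\dots,q^{N-1}$. Reversing the columns gives $D_n=\pm\alpha^{nC}\det(e_{C+i-j})$. By the dual Jacobi--Trudi identity and the hook-content formula \cite[Corollary 7.16.2, Theorem 7.21.2]{Sta}, the last determinant is a power of $q$ times MacMahon's product
\[
\prod_{i=1}^n\prod_{j=1}^C\frac{1-q^{B-n+i+j-1}}{1-q^{i+j-1}}.
\]
We count the factors $\Phi_l$. Let $n_1,n_2,n_3\in[0,l)$ be the residues of $n,C,B-n$, and let $\Sigma$ be their sum. A block of $l$ consecutive values of $i$ or of $j$ contributes equally to numerator and denominator, so we may restrict to $i\le n_1$ and $j\le n_2$. Then $i+j-1=z$ has $\chi(z)=\min(z,n_1,n_2,n_1+n_2-z)^+$ solutions, and the multiplicity of $\Phi_l$ is
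\[
\chi(l-n_3)+\chi(2l-n_3)-\chi(l).
\]
For $\Sigma\le l$ all three terms vanish. For $\Sigma\ge2l$ we get $(l-n_3)+(\Sigma-2l)-(n_1+n_2-l)=0$. For $l<\Sigma<2l$ we get $\min(l-n_3,n_1,n_2,\Sigma-l)-(n_1+n_2-l)^+$. This is the least of the eight numbers $n_i$, $l-n_i$, $\Sigma-l$, $2l-\Sigma$, which proves (i).

For (ii), $\Phi_l(\zeta)$ is a unit unless $l$ is a power of $p$. The exponent of $\Phi_l$ is zero for $l\ge2Q$, because $N+n\le2Q$. For $l=Q/p^i$ it is $Q\theta_i(u)$. Finally $\Phi_Q(\zeta)=0$, we have $v(\Phi_{Q/p^i}(\zeta))=rp^{-i}$ for $1\le i<m$, and $\theta_i(u)=0$ for $i\ge m$.
\end{proof}

The function $\mu$ is continuous. Indeed, the condition in its definition is locally constant away from the planes on which $A$, $B$, $C$ or $A+B+C$ is an integer, and the minimum vanishes on these planes. For fixed $\beta$ and $t$, let $Z_i$ be the set of real $u$ such that one of $u$, $\beta-u$, $t-\beta+u$, $t+u$ lies in $p^{-i}\Z$. Then $Z_0\subseteq Z_1\subseteq\cdots$, and $Z_0$ contains $0$, $\beta-t$ and $\beta$.

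\begin{lemma}\label{lem.walls}
On the closure of each component of $\mathbf R\setminus Z_i$, the function $\theta_i$ is either $0$ or $\dist(\,\cdot\,,Z_i)$. If $u'$ is a point of $Z_e$ nearest to $u$, then $\theta_i(u')=0$ for all $i\ge e$. Moreover, if $i<e$ and $\theta_i(u)=0$, then $\theta_i$ vanishes on the segment from $u$ to $u'$.
\end{lemma}
\begin{proof}
The first assertion follows from the preceding paragraph, since the four linear functions of $u$ have slope $\pm1$. The others follow because the $Z_i$ are nested.
\end{proof}

\section{Cusp-like singularities}

In this section $R,f,R_0,f_0$ are as in the Main Theorem, and $\lambda=\frac1a+\frac1b\le1$.

\begin{theorem}\label{thm.main}
For every $t\ge0$,
\[
s(R,f^t)=b\cdot\max_{(1/b-t)^+\le u\le1/b}\Big(au(\lambda-t-u)-r\sum_{i\ge1}p^{-i}\theta_i(u)\Big).
\]
\end{theorem}
\begin{proof}
Both sides are continuous. The right side vanishes for $t\ge\lambda$, and the left side is nonnegative and nonincreasing. So we may assume $t\in\Z[1/p]\cap(0,\lambda)$.

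Let $Q=p^m$ be large and $N=tQ$. Choose $\cO$ containing a primitive $Q$-th root of unity $\zeta$ and an element $\alpha$ with $\alpha^Q=-\varpi^a$. Put $T=\cO\llb x^{1/Q}\rrb$ and $U=x^{b/Q}$, so that $f=U^Q-\alpha^Q$. By Lemma \ref{lem.product} and Proposition \ref{prop.limit},
\[
s(R,f^t)=\lim_m\sigma(g_m),\qquad g_m=\prod_{j=0}^{N-1}(U-\zeta^j\alpha).
\]
The $\cO[U]$-module $T/\fm T$ has length $Q$. It is a direct sum of $b$ modules $\cO[U]/(\varpi,U^B)$, each with $|B-Q/b|<1$. Fix one of them and write $B=\beta Q$. By Lemma \ref{lem.hankel}, its contribution to $\sigma(g_m)$ is $\max_n(n-v(D_n))/Q$.

For $0<n<B-N$ the first row of $H_{n,n}$ is zero, while $D_n$ is a unit for $n=(B-N)^+$. So the maximum is nonnegative, and we may restrict to $n=uQ$ with $(\beta-t)^+\le u\le\beta$. Since $v(\alpha)=a/Q$, Lemma \ref{lem.det} gives
\[
\frac{n-v(D_n)}Q=au\Big(\frac1a+\beta-t-u\Big)-r\sum_{i\ge1}p^{-i}\theta_i(u)
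\]
whenever $D_n\ne0$, with $\theta_i$ formed using $\beta$. If $D_n=0$ then $t+u\ge1+\frac1Q\ge\frac1a+\beta$, and the right side is at most $0$. Hence the contribution is the maximum of the right side over all $u\in\frac1Q\Z\cap[(\beta-t)^+,\beta]$. The series converges uniformly, so the right side is continuous in $(\beta,u)$. The theorem follows on letting $m\to\infty$.
\end{proof}

Put $u_0=(\lambda-t)/2$. Completing the square, the theorem reads
\begin{equation}\label{eq.psi}
s(R,f^t)=ab\,u_0^2-b\min_u\Psi(u),\qquad\Psi(u)=a(u-u_0)^2+r\sum_{i\ge1}p^{-i}\theta_i(u).
\end{equation}
We compare this with Han's theorem \cite{Han,Mon}. In our notation it says that $s(R_0,f_0^t)=1-t\min(a,b)$ for $t\le|\frac1a-\frac1b|$, and that
\begin{equation}\label{eq.han}
s(R_0,f_0^t)=\frac{ab}4\Big((\lambda-t)^2-\max_{i\ge1}\delta_i^2\Big)\qquad\text{for }\Big|\frac1a-\frac1b\Big|\le t\le\lambda.
\end{equation}
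Remark \ref{rem.han} recovers it in this form. By Lemma \ref{lem.walls}, the largest $\delta_i$ is the first nonzero one.

\begin{corollary}\label{cor.compare}
We have $s(R,f^t)=s(R_0,f_0^t)$ unless $|\frac1a-\frac1b|<t<\lambda$ and some $\delta_i$, $i\geq1$, is positive. In that case let $e$ be the least such index.
\begin{enumerate}
\item If $\delta_e\le r/(ap^e)$, then $s(R,f^t)=s(R_0,f_0^t)$.
\item If $\delta_e>r/(ap^{e-1}(p-1))$, then $s(R,f^t)>s(R_0,f_0^t)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Both functions vanish for $t\ge\lambda$. All $\theta_i$ vanish at the endpoints of the range of $u$. If $t\le|\frac1a-\frac1b|$, then $u_0$ is not interior to this range. So $\Psi$ is minimized at the endpoint nearest $u_0$, which gives $s(R,f^t)=1-t\min(a,b)$. For the remaining $t$ the point $u_0$ is in the range, and if all $\delta_i$ vanish then $\min\Psi=0$.

Otherwise put $h=\delta_e/2$, and let $u_1$ be a point of $Z_e$ nearest to $u_0$. It lies in the range, and $\Psi(u_1)=ah^2$ by Lemma \ref{lem.walls}. By \eqref{eq.psi} and \eqref{eq.han}, we must decide whether $\Psi$ takes a smaller value. This can only happen where $z=|u-u_0|<h$. There $\theta_e(u)\ge h-z$, so in case (i)
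\[
\Psi(u)\ge az^2+2ah(h-z)\ge ah^2.
\]
In case (ii), take $u$ between $u_1$ and $u_0$, at distance $\epsilon$ from $u_1$. Then $\theta_i(u)=0$ for $i<e$ and $\theta_i(u)\le\epsilon$ for $i\ge e$. For small $\epsilon>0$ we obtain
\[
\Psi(u)\le a(h-\epsilon)^2+\frac{r\epsilon}{p^{e-1}(p-1)}<ah^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor.threshold}
Suppose that $\gamma=\fpt(R_0,f_0)<\lambda$. There is a least $e\ge1$ with $p^e\gamma\in\Z$, and
\[
\ppt(R,f)=\gamma\ \text{ if }\ \lambda-\gamma\le\frac r{ap^e},\qquad\ppt(R,f)>\gamma\ \text{ if }\ \lambda-\gamma>\frac r{ap^{e-1}(p-1)}.
\]
For $p>rb+1$, one of these two alternatives always holds.
\end{corollary}
\begin{proof}
Take $t=\gamma$. Since $s(R_0,f_0^\gamma)=0$, Han's theorem shows that $\gamma>|\frac1a-\frac1b|$ and that the first nonzero $\delta_i$ equals $\lambda-\gamma=2u_0$. Let $e$ be its index. We check that this is the $e$ of the statement.

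The interval $(0,2u_0)$ misses $Z_e$, and $\theta_e$ is positive on it. On this interval we therefore have
\[
\lfloor p^e(\gamma+u)\rfloor=\lfloor p^eu\rfloor+\lfloor p^e(1/b-u)\rfloor+\lfloor p^e(\gamma-1/b+u)\rfloor+1,
\]
and every term is constant. Evaluate the last floor near $2u_0$ and the others near $0$. This gives $\lfloor p^e\gamma\rfloor=\lceil p^e/a\rceil+\lceil p^e/b\rceil-1$. Thus $f_0^{\lfloor p^e\gamma\rfloor}\in(y^{p^e},x^{p^e})$, so $p^e\gamma\le\lfloor p^e\gamma\rfloor$ and $p^e\gamma\in\Z$. Suppose that $p^i\gamma\in\Z$ for some $1\le i<e$. As $u_0\notin Z_i$, the last two arguments of $\mu$ in $\theta_i(u_0)$ have fractional parts with sum $1$. Hence $\delta_i>0$, a contradiction.

The proof of Corollary \ref{cor.compare} gives $s(R,f^t)\ge s(R_0,f_0^t)$ for all $t$. So both implications follow from Corollaries \ref{cor.zero} and \ref{cor.compare}. Finally, $abp^e(\lambda-\gamma)$ is an integer, and for $p>rb+1$ the interval $(rb,\,rbp/(p-1)]$ contains none.
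\end{proof}

\begin{corollary}\label{cor.rational}
If $t$ is rational, then so is $s(R,f^t)$.
\end{corollary}
\begin{proof}
For rational $u$ the sequence $p^i\theta_i(u)$ is rational and eventually periodic, so $\Psi(u)\in\Q$. It suffices to show that the smallest minimizer $u^*$ of $\Psi$ is rational. Suppose it is not.

Choose an integer $M>0$ with $t,\frac1a,\frac1b\in\frac2M\Z$. By Lemma \ref{lem.walls}, $\theta_i$ is affine with slope $0$ or $\pm1$ between consecutive points of $\frac1{Mp^i}\Z$. Write $Mp^nu^*=j_n+\xi_n$ with $j_n\in\Z$ and $0<\xi_n<1$. Then $\xi_n$ is the smallest minimizer on $[0,1]$ of the function $p^{2n}\Psi\big((j_n+\xi)/(Mp^n)\big)$. Up to an additive constant, this function is
\[
\kappa_n\xi+\frac{a\xi^2}{M^2}+r\sum_{i\ge1}p^{-2i}\mu\Big(\frac{p^i}M\big(\mathbf c_n+(\xi,-\xi,\xi)\big)\Big),
\]
with $\kappa_n\in M^{-2}\Z$ and $\mathbf c_n\in(\Z/M)^3$. The terms after the first have a Lipschitz constant independent of $n$. As the minimum is attained in the interior, $\kappa_n$ is bounded. So only finitely many functions occur, and $\xi_n=\xi_{n'}$ for some $n\ne n'$. This makes $u^*$ rational.
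\end{proof}

\begin{example}
When $\mu(A,B,C)>0$ and $A,B,C\in(0,1)$, expanding the absolute values shows that
\[
2\mu(A,B,C)=1-|A+B-1|-|A+C-1|-|B+C-1|.
\]
Hence $p^e\delta_e\le1-\|p^e/a\|-\|p^e/b\|$. By Corollary \ref{cor.compare}, the functions $s(R,f^t)$ and $s(R_0,f_0^t)$ are identical if $r\ge a$, or if $p\nmid ab$ and $1-\lambda\le r/a$. This includes $p^2+x^b$ for $p\nmid2b$, and $p^3+x^2$ for $p\ge5$.
\end{example}

\begin{example}
The two thresholds asked for in \cite[Question 5.1]{CPQST} are
\[
\ppt(\Z_3\llb x\rrb,27+x^3)=\tfrac12,\qquad\ppt(\Z_2\llb x\rrb,16+x^4)=\tfrac38.
\]
For the lower bounds, take $t$ slightly below the stated value and $u>0$ small. We have $\theta_i(u)\le u$, and in the second case $\theta_1(u)=0$. In both cases $\sum p^{-i}\theta_i(u)\le u/2$, so the expression in Theorem \ref{thm.main} is positive.

For the upper bounds, let $\tau(z)=\sum_{i\ge0}p^{-2i}\|p^iz\|$ and $\phi(z)=\frac p{p-1}\{z\}(1-\{z\})$. Then $\phi(z)\le\|z\|+p^{-2}\phi(pz)$: equality holds if $\|z\|\le1/p$, and otherwise $\phi(z)\le\|z\|$. Iterating gives $\phi\le\tau$. Now let $t$ be the stated value, and put $z=6u$ in the first case and $z=8u$ in the second. Only $z\le1$ can give a positive value. There the expression to be maximized is, respectively,
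\[
\frac{z(1-z)}{12}-\frac{\tau(z)}{18}\le0\qquad\text{and}\qquad\frac{z(1-z)}{16}-\frac{\|z\|}{32}-\frac{\tau(z)}{64}\le0.
\]
\end{example}

\section{Other singularities}\label{sec.other}

\subsection{Arbitrary initial forms}

Let $R=V\llb\underline x\rrb$ and $R_0=k\llb y,\underline x\rrb$, with any number of variables. Give $\varpi$ and $y$ weight $1$, give the $x_i$ positive rational weights, and let $\omega$ be the sum of the weights of $y$ and the $x_i$. Let $w$ be the resulting monomial valuation on $R_\infty$, extended to a member of $\cW$.

Let $F\in W(k)[y,\underline x]$ be weighted homogeneous of weight $d>0$, with nonzero reduction $f_0\in R_0$. Let $f\in R$ satisfy
\[
w\big(f-F(\varpi,\underline x)\big)\ge d+\rho,\qquad\text{where }0<\rho\le r.
\]
Every nonzero $f\in\fm$ has this form for some $F$ and $\rho$. Put $P=k[y^{1/p^\infty},\underline x^{1/p^\infty}]/(y,\underline x)=\widehat{R_\infty}/\fm\widehat{R_\infty}$.

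\begin{theorem}\label{thm.general}
In this situation the following hold.
\begin{enumerate}
\item $s(R,f^t)\ge s(R_0,f_0^t)$ for all $t\ge0$.
\item Equality holds if $p^et\in\Z$ and all monomials of $P$ of weight at least $\eta=\frac12(\omega+td+\rho/p^e)$ lie in $f_0^tP$.
\item If $\gamma=\fpt(R_0,f_0)$ satisfies $p^e\gamma\in\Z$ and $\gamma\ge\dfrac\omega d-\dfrac\rho{dp^e}$, then $\ppt(R,f)=\gamma$.
\end{enumerate}
\end{theorem}

Part (iii) contains \eqref{eq.old}, with $d=a$ and $\rho=1$. It also contains the case $p\equiv2\bmod3$ of the three lines in \cite[Section 4.2]{CPQST}. Threshold versions of (i) go back to \cite[Section 7]{MSTWW}; see also \cite{CPQST,BJPRSS}.

\begin{proof}
By continuity we may assume $t=N/p^e>0$. Since $\rho\le r$, we may also assume that the coefficients of $F$ are Teichm\"uller lifts. Let $F_e\in R_\infty$ be the sum of the $p^e$-th roots of the terms of $F(\varpi,\underline x)$. Take $h_m$ as in \eqref{eq.CS} with $m>d$, and put $G=h_m^{1/p^e}$. Then $G$ and all terms of $F_e$ have valuation $d/p^e$.

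The element $(G-F_e)^{p^e}$ differs from $h_m-F(\varpi,\underline x)$ by $p$ times an integral form of degree $p^e$ in $G$ and the terms of $F_e$. So its valuation is at least $d+\rho$. It follows that $w(G^N-F_e^N)\ge td+\rho/p^e$. Let $(g_m)$ be the approximating sequence attached to $h_m^t=G^N$. Its image in $P$ is
\[
\bar g_m=f_0^t+(\text{terms of weight at least }td+\rho/p^e).
\]
Choose a large power $Q$ of $p$, and put $P_Q=k[y^{1/Q},\underline x^{1/Q}]/(y,\underline x)$. Then $\sigma(g_m)$ is the rank of multiplication by $\bar g_m$ on $P_Q$, divided by $\dim P_Q$. The same ratio for $f_0^t$ is $s(R_0,f_0^t)$ \cite{BST}. The lowest weight form of an element killed by $\bar g_m$ is killed by $f_0^t$. Hence $\sigma(g_m)\ge s(R_0,f_0^t)$, and (i) follows from Proposition \ref{prop.limit}.

For (ii), let $0\ne z\in P_Q$ be homogeneous of weight $j$ with $zf_0^t=0$. We claim that $j\ge\omega-\eta$. For every large $p$-power $Q'$, some monomial of weight $\omega(1-1/Q')-j$ multiplies $z$ to a nonzero socle element of $P_{Q'}$. That monomial is not in $f_0^tP$, so its weight is less than $\eta$. Letting $Q'\to\infty$ proves the claim.

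Thus all terms of $z\bar g_m$ have weight at least $j+td+\rho/p^e\ge\eta$. Since $P$ is free over $P_Q$, the lowest weight form of $z\bar g_m$ is $z_1f_0^t$ for some homogeneous $z_1\in P_Q$ of weight greater than $j$. Replace $z$ by $z-z_1$ and repeat. After finitely many steps we reach an element killed by $\bar g_m$ whose lowest weight form is $z$. So the two kernels have the same dimension, which proves (ii).

In (iii) we have $\eta\ge\omega$ for $t=\gamma$, and $P$ has no nonzero monomials of weight at least $\omega$. So $s(R,f^\gamma)=s(R_0,f_0^\gamma)=0$, while $s(R,f^t)>0$ for $t<\gamma$ by (i). Now apply Corollary \ref{cor.zero}.
\end{proof}

\subsection{The cusp $y^a+x^b$ over $V$}

\begin{theorem}\label{thm.graded}
Let $f=y^a+x^b\in R=V\llb x,y\rrb$ with $a,b\ge2$. For $t\le|\frac1a-\frac1b|$ we have $s(R,f^t)=1-t\min(a,b)$. For $|\frac1a-\frac1b|\le t\le\lambda$ we have
\[
s(R,f^t)=\frac{ab}4\bigg((\lambda-t)^2-\int_0^\infty2z\,\min\Big(1,\ r\sum_{i\ge1,\ \delta_i>z}p^{-i}\Big)dz\bigg).
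\]
If $r\le p-1$, the integral equals $r\sum_{i\ge1}p^{-i}\delta_i^2$.
\end{theorem}

Here we need the elementary divisors of rectangular Hankel matrices. The next lemma is in the spirit of Kuperberg's conjectures on Smith normal forms \cite{Kup}; see also \cite{CGJL}. Its proof begins with the classical block structure of Hankel matrices over a field.

Keep the notation of Lemma \ref{lem.det}(ii), with $\alpha=1$ and $\theta_0(u)=0$. Put $h_i(n')=Q\theta_i(n'/Q)$. For $l\ge1$ put $\epsilon_l=r\sum p^{-i}$, summed over the $i$ with $h_i(n)\ge l$.

\begin{lemma}\label{lem.smith}
For $0\le j<n$, the elementary divisors of $H_{n-j,n+j}$ have valuations $\epsilon_{j+1}\ge\epsilon_{j+2}\ge\dots\ge\epsilon_n$.
\end{lemma}
\begin{proof}
Let $n'\in[(B-N)^+,B]$ be an integer, and suppose $h_i(n')>j$ for some $1\le i<m$. Specialize $q$ to a complex primitive $(Q/p^i)$-th root of unity. We claim that $H_{n'-j,n'+j}$ then has left kernel of dimension at least $h_i(n')-j$.

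Let $n_1<n'<n_2$ be the nearest indices with $D_{n_1},D_{n_2}\ne0$. By Lemmas \ref{lem.det} and \ref{lem.walls}, these exist and $h_i(n')=\min(n'-n_1,n_2-n')$. Define a linear functional by $L(U^l)=c_{B-1-l}$. As $D_{n_1}\ne0$, there is a monic polynomial $\pi$ of degree $n_1$ with $L(\pi U^l)=0$ for $l<n_1$. If $l$ is least with $L(\pi U^l)\ne0$, then $D_{l+1}\ne0$. Indeed, in the row basis $1,\dots,U^{n_1-1},\pi,\dots,\pi U^{l-n_1}$, the matrix $H_{l+1,l+1}$ is block triangular, with blocks $H_{n_1,n_1}$ and an invertible antitriangular matrix. Hence $L(\pi U^l)=0$ for all $l\le n_2-2$. The polynomials $\pi U^l$ with $0\le l<h_i(n')-j$ therefore lie in the left kernel, as claimed.

It follows that the minors of $H_{n'-j,n'+j}$ of size $n'-j-c$ are divisible in $\Z[q]$ by $\Phi_{Q/p^i}^{(h_i(n')-j-c)^+}$, for each $i$. Return to $q=\zeta$. Taking $n'=n$ and $c=0$ gives
\begin{equation}\label{eq.total}
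\ell(\operatorname{coker}H_{n-j,n+j})\ge r\sum_{i\geq1}p^{-i}(h_i(n)-j)^+=\epsilon_{j+1}+\dots+\epsilon_n,
\end{equation}
where we used $h_i(n)\le n$. Next take $j=0$ and $c=1$, and compare with $v(D_{n'})$. If $h_0(n')=0$, this shows that all elementary divisors of $H_{n',n'}$ have valuation at most $r\sum_{h_i(n')>0}p^{-i}$.

Now fix $j$ and $1\le c\le n-j$. Let $e\ge0$ be least with $\dist(n,QZ_e)<j+c$, and let $n'$ be a point of $QZ_e$ nearest to $n$. Since $QZ_m=\Z$, we have $e\le m$, and $n'$ is an integer in $[(B-N)^+,B]$. If $h_i(n')>0$, then Lemma \ref{lem.walls} gives $i<e$ and $h_i(n)=\dist(n,QZ_i)\ge j+c$. So $h_0(n')=0$, and $\operatorname{coker}H_{n',n'}$ is killed by the elements of valuation $\epsilon_{j+c}$.

The same holds for its quotient $\operatorname{coker}H_{\min(n-j,n'),\,\max(n+j,n')}$. This last matrix arises from $H_{n-j,n+j}$ by deleting at most $c-1$ rows or adding at most $c-1$ columns. Each such step divides the cokernel by a cyclic submodule. So the $c$-th largest valuation of an elementary divisor of $H_{n-j,n+j}$ is at most $\epsilon_{j+c}$. By \eqref{eq.total}, equality holds for every $c$.
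\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.graded}]
We may assume that $t\in\Z[1/p]\cap(0,\lambda)$ and $t\ne|\frac1a-\frac1b|$. Let $\cO$ contain the $2Q$-th roots of unity. Apply Lemma \ref{lem.product} in $T=\cO\llb x^{1/Q},y^{1/Q}\rrb$, with $U=x^{b/Q}$ and $Y=(-1)^{1/Q}y^{a/Q}$. The module $T/\fm T$ has length $Q^2$. It is a direct sum of $ab$ modules
\[
M=\cO[U,Y]/(\varpi,U^B,Y^A),\qquad A=Q/a+O(1),\quad B=Q/b+O(1).
\]
If $A\ge B+N$, then $Y^A\in(U^B,g_m)$ for degree reasons, and $\ell(M/g_mM)=BN$. Together with the symmetric case, this settles $t<|\frac1a-\frac1b|$.

Suppose $t>|\frac1a-\frac1b|$. Changing $A$ by $1$ changes $\ell(g_mM)$ by $O(Q)$, so we may assume that $A+B-N=2n$ is even. Then $n/Q\to(\lambda-t)/2$. For large $Q$ we have $(B-N)^+\le n\le B$ and $N+n\le Q$, so Lemma \ref{lem.smith} applies. The coefficient of $U^{B-1}Y^{A-1}$ defines a perfect pairing on $M$. Under it, multiplication by $g_m$ on forms of degree $n-j-1$ has matrix $H_{n-j,n+j}$ for $|j|<n$, and it is zero in higher degrees. Therefore
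\[
\ell(g_mM)=\sum_{|j|<n}\ \sum_{l=|j|+1}^n\big(1-\min(1,\epsilon_l)\big)=n^2-\sum_{l=1}^n(2l-1)\min(1,\epsilon_l).
\]
The last sum is $\int_0^\infty2z\min\big(1,r\sum_{h_i(n)>z}p^{-i}\big)dz$. Divide by $Q^2$ and note that $h_i(n)/Q\to\delta_i/2$. The formula follows from dominated convergence and Proposition \ref{prop.limit}. If $r\le p-1$, the minimum is always its second argument.
\end{proof}

\begin{remark}\label{rem.han}
Modulo the maximal ideal of $\cO$, the element $g_m$ becomes $(U-Y)^N=f_0^t$. Counting the unit elementary divisors, its rank on $M\otimes k_\cO$ is $n^2-\max_ih_i(n)^2$. In the limit this is \eqref{eq.han}.
\end{remark}

\subsection{Cyclic covers}

For a complete local domain $S$, let $e_\perfd(S)$ and $s_\perfd(S)$ be the perfectoid Hilbert--Kunz multiplicity and signature of \cite{CLMST}. They are the normalized colengths in $S_\perfd$ of $\fm_SS_\perfd$ and of the ideal of all $\xi$ for which $S\xrightarrow{1\mapsto\xi}S_\perfd$ is not pure.

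\begin{proposition}\label{prop.cover}
Let $R=V\llb\underline x\rrb$ and $0\ne f\in\fm$. Suppose that $c\ge2$ and that $S=R[z]/(z^c+f)$ is a normal domain. Then
\[
e_\perfd(S)=c\big(1-s(R,f^{1/c})\big),\qquad s_\perfd(S)=c\cdot s(R,f^{1-1/c}).
\]
\end{proposition}
\begin{proof}
By (b) and (c), the surjection $S_\perfd/\fm S_\perfd\to N_S$ has kernel of normalized length zero. So $e_\perfd(S)=\ell_\infty(N_S/zN_S)$, which is the first formula. The ring $S$ is Gorenstein, and the socle of its top local cohomology is generated by $z^{c-1}$ times the socle generator for $R$. Hence $1\mapsto\xi$ is pure on $S$ exactly when $1\mapsto z^{c-1}\xi$ is pure on $R$. This is the second formula.
\end{proof}

The ring $S$ is normal when $f$ is squarefree and $S/\varpi S$ is reduced. So Theorems \ref{thm.main} and \ref{thm.graded} give both invariants for $\varpi^a+x^b+z^c$ when $p\nmid\gcd(b,c)$, and for $y^a+x^b+z^c$ when $p\nmid\gcd(a,b,c)$.

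\begin{example}
We derive Table \ref{table}. Let $a=b=4$, $t=\frac14$ and $p\equiv\pm3\bmod8$. Then $\delta_i=2p^{-i}\mu(p^i/8,p^i/8,p^i/8)$, which is $1/(4p^i)$ for odd $i$ and $0$ for even $i$. The first row follows from Corollary \ref{cor.compare}(i). In the second row we get $3+\sum_{i\text{ odd}}p^{-3i}$.

For $(a,b,t)=(5,3,\frac12)$ we get $s_\perfd(S)=\frac1{120}\big(1-\sum_{i\ge1}p^{-3i}n_i^2\big)$, where $n_i=60\,\mu\big(p^i(1,19,11)/60\big)$. The sequence $(n_i)$ is $2,4,8,4,8,\dots$ for $p=2$. It is $3,9,3,9,\dots$ for $p=3$, and $5,5,\dots$ for $p=5$.
\end{example}

\section{Further questions}

Our explicit formulas depend on $f$ having two terms. With more terms, the matrices that arise are no longer Hankel matrices, and we have not determined their elementary divisors.

\begin{question}
Is there a mixed characteristic version of the Han--Monsky algorithm \cite{HM} that computes $s(R,f^t)$ for every diagonal hypersurface?
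\end{question}

Over a finite field, $F$-signature functions of plane curves are $p$-fractals \cite{MT,BST}. In view of Corollary \ref{cor.rational}, we ask the following.

\begin{question}
Is $s(\Z_p\llb x\rrb,f^t)$ rational for every $f$ and every rational $t$?
\end{question}

\end{document}
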